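\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WF}{W\! F}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pcl}{\varPsi_{\mathrm{cl}}}

\begin{document}
\title[A short proof of the microlocal range theorem]
{A short proof of the microlocal range theorem for
pseudo-differential operators of principal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of J.~Wittsten: if the range of $Q$ is
microlocally contained in that of an operator $P$ of principal type, then
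$Q=PE$ to infinite order along a minimal bicharacteristic at which
condition $(\varPsi)$ fails. One construction of approximate solutions,
carried out in full, covers all cases. Testing on a hyperplane gives the
derivatives along that hyperplane, and commutators with $P$ give the others.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $X$ be a $C^\infty$ manifold of dimension $n$, and let $\Pcl^m(X)$ be the
space of properly supported pseudo-differential operators whose symbols
have asymptotic expansions in homogeneous terms of degree $m,m-1,\ldots$.
An operator $P$ with principal symbol $p$ is of principal type if the
Hamilton field $H_p$ is never a multiple of the radial field when $p=0$. We
are concerned with what the range of such an operator reveals about the
operator when the equation $Pu=g$ is not always solvable.

Lewy~\cite{le} found the first smooth linear equation without solutions,
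and conjectured that an operator of this kind can essentially be recovered
from its range. For first order differential operators H\"ormander
\cite[Section~6.2]{ho0} confirmed this at points over which $p=0$ and
$\{p,\overline p\}\ne0$ for some covector. For pseudo-differential operators
of principal type, local solvability is governed by condition $(\varPsi)$ of
Nirenberg and Treves~\cite{nitr}, which forbids sign changes of $\im qp$ from
$-$ to $+$ along the oriented bicharacteristics of $\re qp$ when $q\ne0$. Its
necessity is due to Moyer~\cite{mo} and H\"ormander
\cite[Section~26.4]{ho4}, and its sufficiency to Dencker~\cite{de}.

Wittsten \cite[Theorem~2.19]{jw} obtained the corresponding answer to Lewy's
question. Suppose that $(\varPsi)$ fails at a minimal characteristic point or
bicharacteristic interval $\gamma$, and that the range of $Q$ is microlocally
contained in the range of $P$ near $\gamma$. Then there is an operator $E$
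such that the whole symbol of $Q-PE$ vanishes of infinite order on $\gamma$
(see Theorem~\ref{main} below). Dencker and Wittsten~\cite{dw} extended this
to systems, building on the geometric results of~\cite{jw}.

The proof in~\cite{jw} begins by dividing $Q$ by $P$ and deriving an a priori
estimate for the remainder, and we shall do the same. It then separates three
cases, using two normal forms and two families of approximate solutions.
Minimal intervals are approximated by so-called $\varrho$-minimal ones, the
Taylor coefficients of the remainder are isolated by means of a specially
designed total ordering, and in one case $E$ is assembled from a sequence of
quotients. We avoid these steps through three observations.

First, one can stay in the coordinates $(t,x)$ in which minimality is defined.
Division brings the principal symbol to the form $\tau+i\overline\mu f$, where
$f$ is the real function occurring in the definition and $\re\mu>0$. The
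complex factor does no harm, and one system of ordinary differential
equations yields the phase function in every case. Second, it is enough to
test the remainder on a hyperplane $t=t_0$ where the approximate solutions are
largest. On the scale of their width, the leading Taylor coefficients of the
remainder combine into a single differential operator. It annihilates a
Gaussian times any polynomial of degree up to its order, so it is zero. Third,
derivatives with respect to $t$ need no analysis, because the commutator of
$P$ with a remainder is again a remainder.

Beyond elementary analysis we use only the calculus of pseudo-differential and
Fourier integral operators and Malgrange's division theorem. No result from
\cite{jw}, \cite{dw} or \cite[Section~26.4]{ho4} is assumed, but several
ideas are borrowed. The equations for the phase are those of the
Moyer--H\"ormander construction \cite[Lemma~26.4.14]{ho4}.
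Lemma~\ref{contact} is a version of \cite[Lemma~26.4.11]{ho4}, with a direct
maximum argument in the spirit of Bony~\cite{bo} and Brezis~\cite{br}.
Lemma~\ref{cylinder} condenses arguments from \cite[p.~97]{ho4} and
\cite[Proposition~2.14]{jw}, and Lemma~\ref{estimate} corresponds to
\cite[Lemma~26.4.5]{ho4} and \cite[Lemma~2.3]{jw}. Adapting the Hessian of the
phase at a simple zero goes back to \cite[Section~6.1]{ho0}, and a remark
in~\cite{jw} points out that this could replace the second normal form.
Commutators with $P$ occur in \cite[Proposition~2.24]{jw}, where they serve to
draw a consequence from the theorem. Finally, the rescaling in
Section~\ref{sec:slice} is the usual one for semiclassical wave packets.

\section{Ranges of Non-solvable Operators}

\noindent
We write $D=-i\partial$, denote the symbol of $T$ by $\sigma_T$, and let
$\|\cdot\|_{(s)}$ be the norm in the Sobolev space $H_{(s)}=H_{(s)}(\R^n)$. An
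operator is called \emph{flat} at a point of $T^\ast(X)\smallsetminus0$ if all
Taylor coefficients of all homogeneous terms of its symbol vanish there.

The variables in $\R^n$ will be $(t,x)\in\R\times\R^{n-1}$, with dual
variables $(\tau,\xi)$. Put $w=(x,\xi)$, $\xi^0=(0,\ldots,0,1)$ and
$w_0=(0,\xi^0)$. We identify the hyperplane $\tau=0$ with the space of all
$(t,w)$, and for $a\le b$ we consider its subsets
\[
\varGamma=[a,b]\times\{w_0\},\qquad
\varGamma_\varepsilon=(a-\varepsilon,b+\varepsilon)\times
\{w:|w-w_0|<\varepsilon\}.
\]
The next two definitions are \cite[Definitions~2.1 and~2.11]{jw}, the second
one with its auxiliary notions written out.

\begin{dfn}\label{range}
Let $K\subset T^\ast(X)\smallsetminus0$ be a cone with compact projection in
$X$. The range of $Q$ is \emph{microlocally contained} in the range of $P$ at
$K$ if, for some integer $N$, each $g\in H^{\mathrm{loc}}_{(N)}(X)$ admits a
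$u\in\mathscr D'(X)$ such that $\WF(Pu-Qg)$ is disjoint from $K$.
\end{dfn}

A real function $f(t,w)$ \emph{strongly changes sign} on
$[a',b']\times\{w\}$, where $a'\le b'$, if $f(\cdot,w)$ vanishes on $[a',b']$,
takes negative values at points $t<a'$ arbitrarily close to $a'$, and takes
positive values at points $t>b'$ arbitrarily close to $b'$. A sequence of such
intervals $[a_j,b_j]\times\{w_j\}$ will be called \emph{approximating} if
$w_j\to w_0$, $\liminf a_j\ge a$ and $\limsup b_j\le b$.

\begin{dfn}\label{minimal}
Let $I=[a,b]$, and let $\gamma:I\to p^{-1}(0)$ be a point, or a curve whose
tangent is a nonzero complex multiple of $H_p$. It is a \emph{minimal}
characteristic point or bicharacteristic interval of $p$ if there are a
function $q\in C^\infty(T^\ast(X)\smallsetminus0)$ and a homogeneous canonical
transformation $\chi$ from a conic neighborhood of $\varGamma$ onto one of
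$\gamma(I)$ such that
\begin{itemize}
\item[(i)] $\chi(t,0,0,\xi^0)=\gamma(t)$ for $t\in I$, and
$\re\chi^\ast(qp)=\tau$;
\item[(ii)] the function $f(t,w)=\im\chi^\ast(qp)(t,x,0,\xi)$ has an
approximating sequence, and $\liminf(b_j-a_j)\ge b-a$ for every such sequence.
\end{itemize}
\end{dfn}

Condition (ii) is written $L_{\chi^\ast(qp)}(\varGamma)=|\varGamma|$
in~\cite{jw}. It will enter only through the following lemma.

\begin{lem}\label{cylinder}
Let $f$ satisfy {\rm(ii)}. For every small $\delta>0$ there is a cylinder
$\mathcal C=[s_-,s_+]\times U\subset\varGamma_\delta$, where $s_-<s_+$ and $U$
is a closed ball of positive radius, such that $\pm f>0$ on
$\{s_\pm\}\times U$ and
\begin{equation}\label{signs}
f>0\ \Longrightarrow\ t>b-2\delta,\qquad
f<0\ \Longrightarrow\ t<a+2\delta\qquad\text{in }\mathcal C.
\end{equation}
If $a<b$, then $f$ vanishes of infinite order on $\varGamma$.
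\end{lem}

\begin{proof}
Call $[s,s']\times\{w\}$ a crossing if $s<s'$ and $f(s,w)<0<f(s',w)$. Every
crossing contains an interval on which $f$ strongly changes sign: take
\[
b'=\inf\{t>s:f(t,w)>0\},\qquad a'=\sup\{t<b':f(t,w)<0\}.
\]
Hence there is an $\varepsilon\in(0,\delta]$ such that all crossings in
$\varGamma_\varepsilon$ are longer than $b-a-\delta$, for otherwise we would
get an approximating sequence with $b_j-a_j\le b-a-\delta$. Since an
approximating sequence exists, $\varGamma_\varepsilon$ contains a crossing
$[s_-,s_+]\times\{w_1\}$. Choose a ball $U$ centered at $w_1$ so small that
$\mathcal C\subset\varGamma_\varepsilon$ and $\pm f>0$ on $\{s_\pm\}\times U$.
If $f(t,w)>0$ at a point of $\mathcal C$, then $[s_-,t]\times\{w\}$ is a
crossing, so $t>s_-+b-a-\delta>b-2\delta$. The second implication follows in
the same way from $[t,s_+]\times\{w\}$.

If $4\delta<b-a$, then \eqref{signs} gives $s_-<a+2\delta$, $s_+>b-2\delta$
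and $f=0$ on $[a+2\delta,b-2\delta]\times U$. All derivatives of $f$ vanish on
this set, and the last statement follows when $\delta\to0$.
\end{proof}

The result to be proved is \cite[Theorem~2.19]{jw}.

\begin{thm}\label{main}
Let $P\in\Pcl^k(X)$ and $Q\in\Pcl^{k'}(X)$, and let
$K\subset T^\ast(X)\smallsetminus0$ be a cone with compact projection, at
which the range of $Q$ is microlocally contained in the range of $P$. Let
$\gamma:I\to T^\ast(X)\smallsetminus0$ be a minimal characteristic point or a
minimal bicharacteristic interval of the principal symbol $p$ of $P$. If $K$
contains a conic neighborhood of $\gamma(I)$, then $Q-PE$ is flat on
$\gamma(I)$ for some $E\in\Pcl^{k'-k}(X)$.
\end{thm}

In~\cite{jw} it is also assumed that $P$ is of principal type near $K$ and
that an interval $\gamma$ has an injective regular projection in the cosphere
bundle. Definition~\ref{minimal} already provides as much of this as we need.

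We start the proof with the division. An operator in $\R^n$ will be called
\emph{tangential} if each homogeneous term of its symbol is independent of
$\tau$ in a neighborhood of $\varGamma$ in $T^\ast(\R^n)$. The neighborhood
may depend on the term. For tangential $T$ and $T'$ we have, term by term near
$\varGamma$,
\begin{equation}\label{calculus}
\sigma_{TT'}\sim\sum_\alpha
\partial_\xi^\alpha\sigma_T\,D_x^\alpha\sigma_{T'}/\alpha!,\qquad
\sigma_{T^\ast}\sim\sum_\alpha
\partial_\xi^\alpha D_x^\alpha\overline{\sigma_T}/\alpha!.
\end{equation}
Thus $TT'$ and $T^\ast$ are tangential, and no derivatives with respect to $t$
occur in these formulas.

\begin{lem}\label{division}
Suppose that the principal symbol $p_1$ of $P_1\in\Pcl^k(\R^n)$ satisfies
$p_1=0$ and $\partial_\tau p_1\ne0$ on $\varGamma$. For each
$T\in\Pcl^m(\R^n)$ there is an $E\in\Pcl^{m-k}(\R^n)$ with compactly supported
kernel such that $T-P_1E$ is tangential.
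\end{lem}

\begin{proof}
Malgrange's division theorem \cite[Theorem~7.5.6]{ho1} says that near a point
where $p_1=0\ne\partial_\tau p_1$, every smooth function is of the form
$p_1e+r$ with $e$ and $r$ smooth and $r$ independent of $\tau$. Given a
homogeneous function, we apply this in the hyperplane $\xi_{n-1}=1$ at each
point of $\varGamma$, patch by a partition of unity in $t$ alone, cut off $e$
away from $\varGamma$, and extend by homogeneity. This gives a homogeneous
division near all of $\varGamma$.

If $\sigma_E\sim\sum e_j$ with $e_j$ of degree $m-k-j$, then the term of
degree $m-j$ in $\sigma_{T-P_1E}$ is $-p_1e_j$ plus a function determined by
$e_0,\ldots,e_{j-1}$. We can therefore choose the $e_j$ successively, with
supports over a fixed compact set, so that each term is independent of $\tau$
near $\varGamma$. Asymptotic summation gives $E$.
\end{proof}

Let $q$, $\chi$ and $f$ be as in Definition~\ref{minimal}. Since $\varGamma$
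has a contractible conic neighborhood, there are classical Fourier integral
operators $A$ and $B$ of order $0$ with compactly supported kernels,
associated with $\chi$ and $\chi^{-1}$, such that $BA\equiv\mathrm{Id}$ near
$\varGamma$ and $AB\equiv\mathrm{Id}$ near $\gamma(I)$. Here $\equiv$ means
that the difference is microlocally smoothing. These operators preserve
Sobolev regularity and move wave front sets by $\chi$ and $\chi^{-1}$. By
Egorov's theorem, conjugation with them preserves classical operators and
their orders, and $P_1=BPA$ has the principal symbol $p_1=\chi^\ast p$ near
$\varGamma$ (see \cite[Section~25.3]{ho4}).

Write $(\chi^\ast q)p_1=\tau+i\tilde f$, so that $f=\tilde f|_{\tau=0}$. On
$\varGamma$ we have $p_1=0$ and
$(\chi^\ast q)\partial_\tau p_1=1+i\partial_\tau\tilde f\ne0$. By
Lemma~\ref{division} there is an $E_0$ of order $1-k$ such that $P_1E_0-D_t$
is tangential. Its principal symbol $e_0$ then satisfies
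\[
\tau+\lambda(t,w)=p_1e_0=\frac{e_0}{\chi^\ast q}\,(\tau+i\tilde f)
\]
near $\varGamma$, for some function $\lambda$. Differentiation with respect
to $\tau$ shows that $e_0/\chi^\ast q=(1+i\partial_\tau\tilde f)^{-1}$ on
$\varGamma$, which has positive real part. In particular $E_0$ is elliptic
there. Putting $\tau=0$ we find that $\ell=\overline\lambda$ has the form
\begin{equation}\label{ell}
\ell(t,w)=-i\mu(t,w)f(t,w),\qquad\re\mu>0,
\end{equation}
near $\varGamma$, with $\mu$ smooth.

Choose an open conic neighborhood $\varOmega$ of $\varGamma$ and a properly
supported operator $E_0'$ such that $\chi(\varOmega)\subset K$,
$AB\equiv\mathrm{Id}$ in $\chi(\varOmega)$, and $E_0E_0'\equiv\mathrm{Id}$ in
$\varOmega$. Let $\varLambda\in\Pcl^0(\R^n)$ have compactly supported kernel,
with $\WF(\varLambda)\subset\varOmega$ and $\varLambda\equiv\mathrm{Id}$ near
$\varGamma$, and set
\[
\tilde P=\varLambda BPAE_0,\qquad\tilde Q=\varLambda BQA.
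\]
For $g\in H_{(N)}$, Definition~\ref{range} gives a $u$ with
$\WF(Pu-QAg)\cap K=\emptyset$. If $\tilde u=E_0'Bu\in\mathscr E'$, then
$\WF(AE_0\tilde u-u)$ does not meet $\chi(\varOmega)$, so
$\tilde P\tilde u-\tilde Qg\in C_0^\infty$. Hence
\begin{equation}\label{inclusion}
\tilde QH_{(N)}\subset\tilde P\mathscr E'+C_0^\infty.
\end{equation}
It suffices to find $\tilde E\in\Pcl^{k'-1}(\R^n)$ such that
$\tilde Q-\tilde P\tilde E$ is flat on $\varGamma$. Indeed,
$E=AE_0\tilde EB$ then belongs to $\Pcl^{k'-k}(X)$ and
$B(Q-PE)A\equiv\tilde Q-\tilde P\tilde E$ near $\varGamma$, so $Q-PE$ is flat
on $\gamma(I)$ by Lemma~\ref{invariance} in the appendix.

From now on we drop the tildes on $P$ and $Q$. Both have compactly supported
kernels, and $P^\ast-D_t$ is tangential of order $1$ with principal symbol
\eqref{ell} near $\varGamma$. We shall treat all possible remainders together.

\begin{dfn}\label{class}
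Let $\mathcal R$ be the set of tangential classical operators $R$, of any
order and with compactly supported kernel, such that
$RH_{(N)}\subset P\mathscr E'+C_0^\infty$ for some integer $N$ depending on
$R$.
\end{dfn}

\begin{lem}\label{estimate}
Let $R$ and $N$ be as in Definition~\ref{class}. For every positive integer
$\kappa$ there are a positive integer $\nu$ and a constant $C$ such that
\[
\|R^\ast v\|_{(-N)}\le C(\|P^\ast v\|_{(\nu)}+\|v\|_{(-\kappa)}),
\qquad v\in C_0^\infty(\R^n).
\]
\end{lem}

\begin{proof}
For $\nu=1,2,\ldots$ consider the set of $g\in H_{(N)}$ such that
\[
|(g,R^\ast v)|\le\nu(\|P^\ast v\|_{(\nu)}+\|v\|_{(-\kappa)})
\qquad\text{for all }v\in C_0^\infty.
\]
These sets are closed, convex and symmetric. They cover $H_{(N)}$, since
$Rg=Pu+g_1$ with $u\in\mathscr E'$ and $g_1\in C_0^\infty$ implies
$(g,R^\ast v)=(u,P^\ast v)+(g_1,v)$. By Baire's theorem one of them contains a
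ball centered at $0$, which gives the estimate.
\end{proof}

The rest of the work is contained in two theorems. The first supplies phase
functions for approximate solutions of $P^\ast v=0$ and is used to prove the
second. The phases have the form
\begin{equation}\label{phase}
\varphi(t,x)=\varphi_0(t)+\langle\eta(t),Y\rangle+\psi(t,Y),\qquad Y=x-y(t),
\end{equation}
where $w(t)=(y(t),\eta(t))$ is real and $\psi$ is a complex polynomial in $Y$
with terms of degree $2,\ldots,M$ only. The bracket $\langle\ ,\ \rangle$ is
bilinear, and we write $\varPhi(t)=\partial_Y^2\psi(t,0)$ for the Hessian.

\begin{thm}\label{thm:phase}
Let $M\ge2$, $t_\ast\in[a,b]$ and $\varepsilon>0$. There exist $t_-<t_0<t_+$
with $|t_0-t_\ast|<\varepsilon$ and a smooth function \eqref{phase}, defined
for $t_-\le t\le t_+$, such that
\begin{itemize}
\item[i)] $(t,w(t))\in\varGamma_\varepsilon$ and $\im\varPhi(t)$ is positive
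definite,
\item[ii)] $\im\varphi_0\ge0$, $\varphi_0(t_0)=0$ and $\im\varphi_0(t_\pm)>0$,
\end{itemize}
and, as $Y\to0$,
\begin{equation}\label{eiconal}
\partial_t\varphi+\sum_{|\beta|\le M}
\partial_\xi^\beta\ell(t,x,\eta(t))\,
(\partial_x\varphi-\eta(t))^\beta/\beta!=\Oh(|Y|^{M+1}).
\end{equation}
\end{thm}

\begin{thm}\label{thm:slice}
If $R\in\mathcal R$ and $r$ is a homogeneous term of $\sigma_R$, then
$\partial_x^\alpha\partial_\xi^\beta r=0$ on $\varGamma$ for all $\alpha$ and
$\beta$.
\end{thm}

\begin{proof}[End of Proof of Theorem~\ref{main}]
By Lemma~\ref{division} we can choose $E$ of order $k'-1$ so that $Q-PE$ is
tangential. Then $Q-PE\in\mathcal R$ by \eqref{inclusion}, so it is enough to
show that every $R\in\mathcal R$ is flat on $\varGamma$.

Let $R\in\mathcal R$ and put $T=P-D_t$. The identity
\begin{equation}\label{commutator}
\sigma_{[P,R]}=D_t\sigma_R+\sigma_{[T,R]}
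\end{equation}
shows that $[P,R]$ is tangential. For $g\in H_{(N+1)}$ we have
$Rg\in\mathscr E'$ and $Pg\in H_{(N)}$, so
$[P,R]g=P(Rg)-R(Pg)\in P\mathscr E'+C_0^\infty$. Thus $[P,R]\in\mathcal R$.

We prove by induction on $j$ that, for all $R\in\mathcal R$, the derivatives
$\partial_t^l\partial_x^\alpha\partial_\xi^\beta$ with $l\le j$ of all terms
of $\sigma_R$ vanish on $\varGamma$. For $j=0$ this is
Theorem~\ref{thm:slice}. If it holds for $j$, then these derivatives vanish
for $\sigma_{[P,R]}$, and by \eqref{calculus} and Leibniz' rule also for
$\sigma_{[T,R]}$. By \eqref{commutator} they vanish for $D_t\sigma_R$, which
is the statement for $j+1$. Derivatives involving $\tau$ vanish since $R$ is
tangential, so $R$ is flat on $\varGamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:phase}}\label{sec:phase}

\noindent
With $\varphi$ given by \eqref{phase}, the left-hand side of \eqref{eiconal}
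equals
\[
\varphi_0'-\langle\eta,y'\rangle+\langle\eta',Y\rangle+\partial_t\psi
-\langle y',\partial_Y\psi\rangle
+\sum_{|\beta|\le M}\partial_\xi^\beta\ell(t,y+Y,\eta)
\frac{(\partial_Y\psi)^\beta}{\beta!}.
\]
We require its Taylor coefficients in $Y$ of degree at most $M$ to vanish. In
degrees $0$ and $1$ this means that
\begin{align}
\varphi_0'&=\langle\eta,y'\rangle-\ell(t,w),\label{order0}\\
\eta'-\varPhi y'&=-\partial_x\ell(t,w)-\varPhi\,\partial_\xi\ell(t,w).
\label{order1}
\end{align}
When $\im\varPhi$ is positive definite, the imaginary part of \eqref{order1}
determines the real vector $y'$, and the real part then determines $\eta'$.
The terms of degree $2,\ldots,M$ determine $\partial_t\psi$. We thus have a
smooth system of ordinary differential equations
\begin{equation}\label{system}
\frac{d}{dt}(w,\psi)=G(t,w,\psi)
\end{equation}
in the open set where $(t,w)$ is near $\varGamma$ and $\im\varPhi$ is positive
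definite. Here $G$ is a real linear function of the derivatives of $\ell$ at
$(t,w)$, with coefficients depending smoothly on $\psi$. By \eqref{ell} and
\eqref{order1}, we have $w'=0$ wherever $f=0$ and $\partial_wf=0$.

Given a solution of \eqref{system}, we get $\varphi_0$ up to a constant from
\eqref{order0}, and
\begin{equation}\label{height}
\im\varphi_0'(t)=f(t,w(t))\re\mu(t,w(t)).
\end{equation}
Suppose that for some $t_-<t_+$
\begin{equation}\label{change}
f(t_-,w(t_-))<0<f(t_+,w(t_+)).
\end{equation}
Then the minimum of $\im\varphi_0$ on $[t_-,t_+]$ is not attained at an end
point, and ii) holds if we normalize $\varphi_0$ to vanish at any minimum
point $t_0$. Solutions satisfying \eqref{change} will come from the following
alternative.

\begin{lem}\label{contact}
Let $\mathcal C=[s_-,s_+]\times U$ be a cylinder with $\pm f>0$ on
$\{s_\pm\}\times U$. Let $V(t,w)\in\R^{2n-2}$ be smooth near $\mathcal C$ and
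vanish wherever $f=0$ and $\partial_wf=0$. Then at least one of the following
holds:
\begin{itemize}
\item[(a)] some solution of $w'=V(t,w)$ on an interval $[t_-,t_+]$ has its
graph in $\mathcal C$ and satisfies \eqref{change};
\item[(b)] $f=0<\partial_tf$ at an interior point of $\mathcal C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be the closure of the set of points that can be reached from a point
where $f<0$ by following the graph of a solution forward within $\mathcal C$.
In particular, $F$ contains all points of $\mathcal C$ where $f<0$. Assume
that (a) fails. Then $f\le0$ on $F$.

Let $w_1$ be the center of $U$ and put $\varTheta=t-C|w-w_1|^2$, with $C$ so
large that $\varTheta<s_-$ on $[s_-,s_+]\times\partial U$. Let $\omega$ be a
point where $\varTheta$ attains its maximum over $F$. Since $(s_-,w_1)\in F$,
the point $\omega$ is not in $[s_-,s_+]\times\partial U$, and since
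$f(\omega)\le0$ it is not in $\{s_+\}\times U$. If $f(\omega)<0$, we could
increase $t$ without leaving $F$. Hence $f(\omega)=0$, and $\omega$ is an
interior point of $\mathcal C$.

By continuous dependence on initial data, the forward solution from $\omega$
remains in $F$ for a short time. If $V(\omega)=0$, then $\varTheta$ would have
derivative $1$ along it at $\omega$. So $V(\omega)\ne0$, and therefore
$df(\omega)\ne0$. A small step from $\omega$ in any direction where $df<0$
ends in $F$, so $d\varTheta\le0$ in all such directions. It follows that
$d\varTheta=c\,df$ at $\omega$ with $c\ge0$. Since $\partial_t\varTheta=1$, we
obtain (b).
\end{proof}

To define $V$, solve \eqref{system} with the data $w=\tilde w$ and
$\psi=i|Y|^2/2$ at $t=a$. If $a<b$, then $G$ vanishes of infinite order when
$(t,w)\in\varGamma$, by Lemma~\ref{cylinder}. The solution with $\tilde w=w_0$
is then constant on $[a,b]$, and $\partial w(t)/\partial\tilde w$ is the
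identity along it. This is trivially true also when $a=b$. Hence the solutions
exist near $[a,b]$ for $\tilde w$ near $w_0$, and the map
$(t,\tilde w)\mapsto(t,w(t))$ fixes each point of $\varGamma$ and has an
invertible differential there. It is thus a diffeomorphism between
neighborhoods of $\varGamma$, and we can set $V(t,w(t))=w'(t)$. This field
vanishes wherever $f=0$ and $\partial_wf=0$, and each solution of $w'=V(t,w)$
is the $w$ component of a solution of \eqref{system}.

Take $0<\delta<\varepsilon/2$ so small that $V$ is defined and \eqref{ell}
holds in $\varGamma_\delta$, and so that $4\delta<b-a$ if $a<b$. Apply
Lemma~\ref{contact} to the cylinder given by Lemma~\ref{cylinder}.

In case (a) we have a solution satisfying \eqref{change}. If $a=b$, any
minimum point $t_0$ of $\im\varphi_0$ is within $\delta$ of $t_\ast$. If
$a<b$, then \eqref{signs} gives $t_-<a+2\delta$ and $t_+>b-2\delta$. By
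\eqref{signs} and \eqref{height}, $\im\varphi_0$ is nonincreasing for
$t\le b-2\delta$ and nondecreasing for $t\ge a+2\delta$. Every point of
$[a+2\delta,b-2\delta]$ is then a minimum point, and we let $t_0$ be the one
closest to $t_\ast$.

In case (b), let $(t_0,w_2)$ be the point obtained. By \eqref{signs} we have
$b-2\delta\le t_0\le a+2\delta$, so $a=b$ and $|t_0-t_\ast|<\varepsilon$. We
solve \eqref{system} starting from this point, with
$\psi(t_0,Y)=\langle\varPhi Y,Y\rangle/2$, where $\varPhi$ is symmetric and
$\im\varPhi=c\,\mathrm{Id}$, $c>0$. Put
$z=\partial_xf+\varPhi\,\partial_\xi f$ at $(t_0,w_2)$. There \eqref{order1}
reads $\eta'-\varPhi y'=i\mu z$, so
\[
|y'|\le|\mu||z|/c,\qquad
\frac{d}{dt}f(t,w(t))=\partial_tf+\langle z,y'+i\mu\,\partial_\xi f\rangle
\qquad\text{at }t=t_0.
\]
The last term is at most $|\mu|(|z|^2/c+|z||\partial_\xi f|)$ in absolute
value, and this can be made arbitrarily small. If $\partial_\xi f=0$, then
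$z=\partial_xf$ and we take $c$ large. Otherwise we choose the real symmetric
matrix $\re\varPhi$ so that it maps $\partial_\xi f$ to $-\partial_xf$; then
$z=ic\,\partial_\xi f$ and we take $c$ small. Thus $f(t,w(t))$ has a zero with
positive derivative at $t_0$. On a short interval $[t_-,t_+]$ around $t_0$ we
then have i) and \eqref{change}, and $t_0$ is the minimum point of
$\im\varphi_0$. This proves Theorem~\ref{thm:phase}.

\section{Proof of Theorem \ref{thm:slice}}\label{sec:slice}

\noindent
Let $R\in\mathcal R$ have order $m$, and let $N$ be as in
Definition~\ref{class}. The operators $S=R^\ast$ and $L=P^\ast-D_t$ are
tangential. Denote the terms of degree $m-j$ in $\sigma_S$ and of degree $1-j$
in $\sigma_L$ by $s_j$ and $\ell_j$. We regard them as functions of
$(t,x,\xi)$ by putting $\tau=0$, so that $\ell_0=\ell$ near $\varGamma$. Since
$R=S^\ast$, it suffices by \eqref{calculus} to show that all the derivatives
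$\partial_x^\alpha\partial_\xi^\beta s_j$ vanish on $\varGamma$. We call
$2j+|\alpha|+|\beta|$ the \emph{weight} of such a derivative, and assume for a
contradiction that one of weight $d$ is nonzero at
$(t_\ast,w_0)\in\varGamma$.

The parameters are chosen in the following order. Take a positive integer
$\kappa$, then $\nu$ from Lemma~\ref{estimate}, and then an integer $M$, so
that
\begin{equation}\label{parameters}
\kappa\ge N+2n-m+2d+2,\qquad M\ge\max(4\kappa+4\nu+3,\,d+1).
\end{equation}
Write $\zeta=(\tau,\xi)$ and $\zeta^0=(0,\xi^0)$. Choose $0<\rho<1/4$ so that
the terms of $\sigma_S$ and $\sigma_L$ with $j<M+n$ are independent of $\tau$
when $|\zeta-\zeta^0|<2\rho$ and $(t,x)$ belongs to
\[
\mathcal U=(a-\rho,b+\rho)\times\{x:|x|<\rho\}.
\]
Take $0<\varepsilon<\rho/2$ so small that $|\ell|<\rho/2$ in
$\varGamma_\varepsilon$, and that our derivative of weight $d$ has no zero
with $|t-t_\ast|<\varepsilon$ and $|w-w_0|<\varepsilon$. Finally, let
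$\varphi$ and $t_0$ be given by Theorem~\ref{thm:phase}. The derivative is
then nonzero at $(t_0,w(t_0))$.

Fix $\theta_0\in C_0^\infty(\R^{n-1}\smallsetminus0)$ equal to $1$ when
$|\xi-\xi^0|\le1/2$, and put for $0<h\le1$
\[
s^h(t,x,\xi)=\theta_0(\xi)\sum_{j<M+n}h^js_j,\qquad
\ell^h(t,x,\xi)=\theta_0(\xi)\sum_{j<M+n}h^j\ell_j.
\]
The constants below may depend on all these choices, but not on $h$.

We first construct the approximate solutions, using the differential operator
\[
\mathcal L=hD_t+\sum_{|\beta|\le M}
\partial_\xi^\beta\ell^h(t,x,\eta(t))\,(hD_x-\eta(t))^\beta/\beta!.
\]
The operator $e^{-i\varphi/h}\mathcal Le^{i\varphi/h}$ is a polynomial in $h$
whose constant term is the left-hand side of \eqref{eiconal}. In the
coordinates $(t,Y)$ it therefore has the form
\[
e^{-i\varphi/h}\mathcal Le^{i\varphi/h}=\Oh(|Y|^{M+1})+h(D_t+T_h),
\]
where the first term is a function, and $T_h$ is a differential operator in
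$Y$ with coefficients smooth in $(t,Y)$ and polynomial in $h$. Let $\varPi$
take the Taylor polynomial of degree $M$ at $Y=0$. Given a multi-index
$\vartheta$ with $|\vartheta|\le d$, we solve
\[
D_tg+\varPi T_hg=0,\qquad g(t_0,Y)=Y^\vartheta,
\]
in the space of polynomials in $Y$ of degree at most $M$. This is a linear
system of ordinary differential equations. Its solution exists on $[t_-,t_+]$,
and the coefficients of $g$ are bounded with all their derivatives, uniformly
in $h$. Moreover, $(D_t+T_h)g=\Oh(|Y|^{M+1})$.

On the curve $x=y(t)$ the gradient of $\varphi$ is
$\varphi'=(-\ell(t,w(t)),\eta(t))$. By i) and ii) in Theorem~\ref{thm:phase}
we can thus find $\theta\in C_0^\infty(\mathcal U)$, supported where
$t_-<t<t_+$ and equal to $1$ near $\{(t,y(t)):\im\varphi_0(t)=0\}$, such that
for some $c>0$
\begin{equation}\label{support}
|\varphi'-\zeta^0|<\rho,\qquad\im\varphi\ge\im\varphi_0+c|Y|^2
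\qquad\text{in }\supp\theta.
\end{equation}
Set $v=\theta ge^{i\varphi/h}$. The terms in $\mathcal Lv$ where $\theta$ is
differentiated are exponentially small, and
$|Y|^{M+1}e^{-c|Y|^2/h}\le Ch^{(M+1)/2}$. Hence
\begin{equation}\label{residual}
\sup|\mathcal Lv|=\Oh(h^{(M+1)/2}).
\end{equation}

Next we compute the action of $P^\ast$ and $S$ on $v$. If
$|h\zeta-\zeta^0|\ge2\rho$, then $|\varphi'-h\zeta|\ge c'(1+h|\zeta|)$ in
$\supp\theta$ for some $c'>0$. The operator
$h|\varphi'-h\zeta|^{-2}\langle\overline{\varphi'}-h\zeta,D_{t,x}\rangle$
reproduces the exponential in the integral defining $\hat v(\zeta)$, so
repeated integration by parts gives, for every $J$,
\begin{equation}\label{fourier}
|\hat v(\zeta)|\le C_J(|\zeta|+1/h)^{-J}
\qquad\text{when }|h\zeta-\zeta^0|\ge2\rho.
\end{equation}
For the remaining $\zeta$ the length $|\zeta|$ is comparable to $1/h$. Since
$v$ is bounded and has fixed compact support, it follows that
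\begin{equation}\label{norms}
\|v\|_{(s)}=\Oh(h^{-s})\qquad\text{for every }s\in\R.
\end{equation}
For $(t,x)\in\mathcal U$ and $|h\zeta-\zeta^0|<2\rho$ we have
$h^m\sigma_S(t,x,\zeta)-s^h(t,x,h\xi)=\Oh(h^{M+n})$, and similarly for $L$.
These $\zeta$ fill a ball of volume $\Oh(h^{-n})$, and $\hat v$ is bounded.
Together with \eqref{fourier} this shows that, uniformly in $\mathcal U$,
\begin{equation}\label{action}
\begin{aligned}
h^mSv&=s^h(t,x,hD_x)v+\Oh(h^M),\\
hP^\ast v&=hD_tv+\ell^h(t,x,hD_x)v+\Oh(h^M).
\end{aligned}
\end{equation}

The operators $s^h(t,x,hD_x)$ and $\ell^h(t,x,hD_x)$ act for fixed $t$, so
only $t\in[t_-,t_+]$ matters. There we put $x=y(t)+\sqrt h\,Z$ and write
$v=e^{i\langle\eta,Z\rangle/\sqrt h}u(t,Z)$, that is,
\[
u(t,Z)=\theta(t,y+\sqrt h\,Z)\,g(t,\sqrt h\,Z)\,
e^{i(\varphi_0(t)+\psi(t,\sqrt h\,Z))/h}.
\]
In the support of $u$ the exponential is bounded by $e^{-c|Z|^2}$, and the
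derivatives of $\psi(t,\sqrt h\,Z)/h$ with respect to $Z$ are $\Oh(1+|Z|)$.
So $u(t,\cdot)$ is bounded in $\mathscr S(\R^{n-1})$, uniformly in $t$ and
$h$. For any function $r(t,x,\xi)$ of polynomial growth in $\xi$ we have
\begin{equation}\label{scaled}
r(t,x,hD_x)v=\frac{e^{i\langle\eta,Z\rangle/\sqrt h}}{(2\pi)^{n-1}}
\int e^{i\langle Z,\varXi\rangle}r(t,x,\eta+\sqrt h\,\varXi)\,
\hat u(t,\varXi)\,d\varXi,
\end{equation}
where $\hat u$ is the Fourier transform in $Z$.

Let $r$ be the difference between $\ell^h$ and its Taylor polynomial of degree
$M$ in $\xi$ at $\eta(t)$. Then
$|r(t,x,\eta+\sqrt h\,\varXi)|\le C|\sqrt h\,\varXi|^{M+1}$, so
\eqref{residual}, \eqref{action} and \eqref{scaled} give
$hP^\ast v=\Oh(h^{(M+1)/2})$ in $\mathcal U$. Outside $\mathcal U$ we have
$P^\ast v=\Oh(h^J)$ for every $J$ by \eqref{norms}, because the kernel of
$P^\ast$ is smooth off the diagonal. The kernel has compact support, so
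$\|P^\ast v\|_{(0)}=\Oh(h^{(M-1)/2})$. By \eqref{norms} and
\eqref{parameters},
\[
\|P^\ast v\|_{(\nu)}^2\le\|P^\ast v\|_{(0)}\|P^\ast v\|_{(2\nu)}
\le Ch^{(M-1)/2-2\nu-1}\le Ch^{2\kappa}.
\]
Lemma~\ref{estimate} now gives $\|Sv\|_{(-N)}=\Oh(h^\kappa)$. By Sobolev's
inequality and a second interpolation,
\[
\sup|Sv|^2\le C\|Sv\|_{(n)}^2\le C\|Sv\|_{(-N)}\|Sv\|_{(N+2n)}
\le Ch^{\kappa-N-2n-m}.
\]
In view of \eqref{parameters} and \eqref{action} we conclude that
\begin{equation}\label{small}
s^h(t,x,hD_x)v=\Oh(h^{d+1})\qquad\text{uniformly in }\mathcal U.
\end{equation}

It remains to let $h\to0$ on the hyperplane $t=t_0$. From here on $y$, $\eta$
and $\varPhi$ are evaluated at $t_0$. Let $d_0\le d$ be the least weight of a
derivative which is nonzero at $(t_0,y,\eta)$, and put
\[
\varSigma(Z,\varXi)=\sum_{2j+|\alpha|+|\beta|=d_0}
\partial_x^\alpha\partial_\xi^\beta s_j(t_0,y,\eta)\,
\frac{Z^\alpha\varXi^\beta}{\alpha!\,\beta!}.
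\]
Since $\alpha$ and $\beta$ determine $j$, no terms cancel, and
$\varSigma\ne0$. For fixed $Z$, Taylor's formula shows that
\[
h^{-d_0/2}s^h(t_0,y+\sqrt h\,Z,\eta+\sqrt h\,\varXi)\to\varSigma(Z,\varXi),
\]
and that the left-hand side is bounded by $C(1+|\varXi|)^{d_0}$. Recall that
$\varphi_0(t_0)=0$, that $g(t_0,Y)=Y^\vartheta$, and that $\theta=1$ near
$(t_0,y)$. Therefore
\[
h^{-|\vartheta|/2}u(t_0,Z)\to Z^\vartheta u_0(Z),\qquad
u_0(Z)=e^{i\langle\varPhi Z,Z\rangle/2}.
\]
The left-hand side is bounded in $\mathscr S$ for the same reason as $u$, so
the convergence takes place in $\mathscr S$. Take $r=s^h$ and $t=t_0$ in
\eqref{scaled}, and divide by $h^{(d_0+|\vartheta|)/2}$. Since
$(d_0+|\vartheta|)/2\le d$, dominated convergence and \eqref{small} yield
\[
\varSigma(Z,D_Z)(Z^\vartheta u_0)=0,\qquad|\vartheta|\le d.
\]
Neither $\varSigma$ nor $u_0$ depends on $\vartheta$. Thus
$u_0^{-1}\varSigma(Z,D_Z)u_0$ is a differential operator of order at most $d$
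which annihilates all polynomials of degree at most $d$, and such an operator
is zero. Hence $\varSigma=0$. This contradiction proves
Theorem~\ref{thm:slice}.

\appendix
\section{}

\noindent
We verify that flatness is preserved by conjugation. This fact is also
\cite[Lemma~A.1]{jw}, where it is obtained by stationary phase. The argument
below uses only Egorov's theorem for principal symbols.

\begin{lem}\label{invariance}
Let $\chi$, $A$ and $B$ be as in Section~2, and let $\omega\in\varGamma$. Then
$T\in\Pcl^m(X)$ is flat at $\chi(\omega)$ if and only if $BTA$ is flat at
$\omega$.
\end{lem}

\begin{proof}
We describe flatness at a point in terms which do not involve coordinates.
Operators are identified when they agree microlocally near the point. In local
coordinates, let $W^m_J$ consist of the operators in $\Pcl^m$ whose term of
degree $m-j$ vanishes at the point to order at least $J-2j$, for every $j$.
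Then $W^m_J=\Pcl^m$ for $J\le0$, the flat operators are those in
$\bigcap_JW^m_J$, and $\mathfrak m=W^0_1$ consists of the operators of order
$0$ whose principal symbol vanishes at the point. The definition and the
composition formula give
\[
W^m_J\cap\Pcl^{m-1}=W^{m-1}_{J-2},\qquad
W^m_J\,W^{m'}_{J'}\subset W^{m+m'}_{J+J'}.
\]
We claim that
\begin{equation}\label{filtration}
W^m_J=\mathfrak m^J\Pcl^m+W^{m-1}_{J-2},\qquad J\ge1,
\end{equation}
where $\mathfrak m^J\Pcl^m$ denotes the finite sums of products of $J$ factors
in $\mathfrak m$ and one in $\Pcl^m$. The inclusion $\supset$ is clear. If
$T\in W^m_J$, then Taylor's formula on the cosphere bundle writes its
principal symbol as a finite sum of products of $J$ functions of degree $0$
vanishing at the point and one function of degree $m$. Subtracting the
corresponding element of $\mathfrak m^J\Pcl^m$ leaves an operator in
$W^m_J\cap\Pcl^{m-1}$, which proves the claim.

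The map $T\mapsto BTA$ is a bijection from operators at $\chi(\omega)$ to
operators at $\omega$, with inverse $T\mapsto ATB$. It preserves sums,
products and orders, and by Egorov's theorem it preserves $\mathfrak m$. By
\eqref{filtration} and induction on $J$ it preserves every $W^m_J$, and hence
flatness.
\end{proof}

\end{document}
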